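\documentclass[12pt]{article}

\usepackage{times}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=red,citecolor=red,linkcolor=red]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\te}{\boldsymbol{\theta}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\Ap}{\mathbf{Ap}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A formula for the levels of Ap\'ery sets of good semigroups}
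\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Guerrieri, Maugeri and Micale proved that the Ap\'ery set of a good semigroup $S\subseteq\N^d$ with respect to $\om=(w_1,\ldots,w_d)$ has $w_1+\cdots+w_d$ levels, and they determined which levels contain subspaces of each dimension. We give a short proof of their theorem, starting from the axioms. It rests on a closed formula: the level of $\al$ is $1+\ell_S(\al)-\ell_S(\al-\om)$, where $\ell_S$ is the colength function of $S$. A similar formula holds for the complement of any proper good ideal.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 20M14, 20M12, 14H20.

\section*{Introduction}

Good semigroups were introduced by Barucci, D'Anna and Fr\"oberg \cite{BDF} as a combinatorial model for the value semigroups of curve singularities with $d$ branches. For $d=1$ they are the numerical semigroups, and in that case the Ap\'ery set $S\setminus(w+S)$ has exactly $w$ elements. For $d\geq 2$ and a nonzero $\om=(w_1,\ldots,w_d)\in S$, the Ap\'ery set $\Ap(S,\om)=S\setminus(\om+S)$ is infinite, and one counts instead the blocks $A_1,\ldots,A_N$ of a canonical partition, called \emph{levels}. Levels appeared in \cite{BDF2} for plane curves with two branches. They were defined for good semigroups in $\N^2$ in \cite{DGM}, \cite{DGM2}, and for every $d$ by Guerrieri, Maugeri and Micale in \cite{GMM}.

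The main result of the last paper, \cite[Theorem 4.4]{GMM}, states that $N=w_1+\cdots+w_d$ and that, if $w_1\geq\cdots\geq w_d$, the levels containing a subspace of dimension $d-k$ are the last $w_1+\cdots+w_k$. Since a good semigroup need not come from a ring, the argument has to be combinatorial. The one in \cite{GMM} first compares the levels of neighbouring elements, by reverse inductions with many cases (Theorem 2.5, Lemma 2.7 and Theorem 2.8 there). It then transfers these comparisons to subspaces, and concludes by an induction on $k$ which follows the subspaces through the residue classes modulo $w_k$. The later works \cite{GMM2} and \cite{DDGMM} quote the theorem from \cite{GMM}, and we know of no other proof for arbitrary $d$.

Our purpose is to prove the whole theorem without any of these steps, by computing the level of each element. We show that, if $E$ is a proper good ideal, the level of $\al\in S\setminus E$ is
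\[
\lambda(\al)=1+\ell_S(\al)-\ell_E(\al),
\]
where $\ell_S$ and $\ell_E$ are the colength functions of $S$ and $E$. For $E=\om+S$, the theorem follows by evaluating $\lambda$ at the vertices of the box between $\bs 0$ and the conductor of $E$.

Curves suggest the formula, although they play no role in its proof. If $S=v(\mathcal O)$ is the value semigroup of a complex curve singularity and $J(\al)=\{g\in\mathcal O: v(g)\geq\al\}$, then $\ell_S(\al)=\dim\mathcal O/J(\al)$. For $\om=v(x)$ this gives $\lambda(\al)-1=\dim \mathcal O/(x\mathcal O+J(\al))$.

The colength function is well known. It is a form of the distance function of \cite{Da} and \cite{BDF}, studied further in \cite{KST} and \cite{To}, and we construct it as Delgado does in \cite[Section 2.1]{De}. For $d=2$, the idea of relating the number of levels to the distance is found in \cite{DGM}, \cite{DGM2} and \cite{MZ}. A level function, defined by means of the partition itself, is used in \cite{GMM2} and \cite{DDGMM}. What we add is the formula above and its direct verification. All the facts we need are proved here.

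The paper is organized as follows. Section 1 constructs the colength function and gives two of its properties. Section 2 recalls the partition in levels and proves the formula (Theorem \ref{formula}). Section 3 deduces the theorem of Guerrieri, Maugeri and Micale (Theorem \ref{main}).

\section{Good semigroups and their colength function}

Set $I=\{1,\ldots,d\}$ and let $\uu_1,\ldots,\uu_d$ be the standard basis of $\Z^d$. We order $\Z^d$ componentwise, and $\al<\be$ means $\al\leq\be$ and $\al\neq\be$. The componentwise minimum and maximum are denoted by $\al\wedge\be$ and $\al\vee\be$. A \emph{path} is a finite sequence in $\Z^d$ in which every step has the form $\de\to\de+\uu_i$.

A \emph{good semigroup} is a submonoid $S$ of $\N^d$ with the following properties.
\begin{itemize}
\item[(G1)] $S$ is closed under $\wedge$.
\item[(G2)] If $\al,\be\in S$ are distinct and $\alpha_j=\beta_j$, then some $\eps\in S$ satisfies $\eps\geq(\al\wedge\be)+\uu_j$ and $\epsilon_i=\min(\alpha_i,\beta_i)$ whenever $\alpha_i\neq\beta_i$.
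\item[(G3)] $S$ contains a translate of $\N^d$.
\end{itemize}
We do not assume that $S$ is local. A \emph{good ideal} is a non-empty set $E\subseteq S$ which satisfies $E+S\subseteq E$, (G1) and (G2). It then satisfies (G3) as well, and its \emph{conductor} $\cc_E$ is the least vector such that $\cc_E+\N^d\subseteq E$. Examples are $S$ itself and, for $\om\in S$, the translate $\om+S$, whose conductor is $\om+\cc_S$.

\begin{defi}
Let $E$ be a good ideal, $\al\in\Z^d$ and $i\in I$. We set $\ell_E(\al,i)=1$ if there is $\be\in E$ with $\be\geq\al$ and $\beta_i=\alpha_i$, and $\ell_E(\al,i)=0$ otherwise.
\end{defi}

\begin{oss}\label{basic}
Two facts will be used repeatedly.
\begin{enumerate}
\item If $\alpha_i<0$, then $\ell_E(\al,i)=0$. If $\alpha_i\geq(\cc_E)_i$, then $\ell_E(\al,i)=1$, as shown by $\be=\al\vee\cc_E$.
\item We have $\al\in E$ if and only if $\ell_E(\al,i)=1$ for all $i\in I$. For one implication take $\be=\al$. For the other, $\al$ is the infimum of the $d$ elements of $E$ given by the definition, and (G1) applies.
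\end{enumerate}
\end{oss}

The next lemma (compare \cite[Lemma 2.2]{De}) contains our only use of (G2).

\begin{lem}\label{colength}
Let $E$ be a good ideal. There is a unique function $\ell_E:\Z^d\to\N$ which vanishes on $-\N^d$ and satisfies
\[
\ell_E(\al+\uu_i)-\ell_E(\al)=\ell_E(\al,i)\qquad\text{for all }\al\in\Z^d,\ i\in I.
\]
\end{lem}

\begin{proof}
We first show that, for $i\neq j$,
\begin{equation}\label{square}
\ell_E(\al,i)-\ell_E(\al+\uu_j,i)=\ell_E(\al,j)-\ell_E(\al+\uu_i,j).
\end{equation}
Each side is $0$ or $1$. By symmetry, it is enough to assume that the left side is $1$ and to prove that so is the right side. Take $\be\in E$ with $\be\geq\al$ and $\beta_i=\alpha_i$. Since $\ell_E(\al+\uu_j,i)=0$, we have $\beta_j=\alpha_j$, and so $\ell_E(\al,j)=1$. Suppose that some $\de\in E$ satisfies $\de\geq\al+\uu_i$ and $\delta_j=\alpha_j$. Then (G2), applied to $\be$ and $\de$, gives $\eps\in E$ with $\eps\geq\al+\uu_j$ and $\epsilon_i=\alpha_i$, against $\ell_E(\al+\uu_j,i)=0$. Hence $\ell_E(\al+\uu_i,j)=0$, and \eqref{square} holds.

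Give the step $\de\to\de+\uu_i$ the weight $\ell_E(\de,i)$. We are forced to define $\ell_E(\al)$ as the total weight of a path from a point of $-\N^d$ to $\al$, and we only need to check that two such paths have the same weight. Steps inside $-\N^d$ have weight $0$, so we may extend the two paths backwards to a common starting point. They then differ by a sequence of exchanges of two adjacent steps, and by \eqref{square} an exchange preserves the weight.
\end{proof}

We call $\ell_E$ the \emph{colength function} of $E$. It is nondecreasing on $\Z^d$ and, by Remark \ref{basic}.2, strictly increasing on $E$. Identity \eqref{square} also yields the familiar behaviour of $E$ beyond the conductor (compare \cite[Proposition 1.8]{GMM}).

\begin{lem}\label{beyond}
Let $E$ be a good ideal and let $\al\in\Z^d$ satisfy $\alpha_j\geq(\cc_E)_j$. Then $\al\in E$ if and only if $\al+\uu_j\in E$.
\end{lem}

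\begin{proof}
For $i\neq j$ the right side of \eqref{square} is $1-1=0$, so $\ell_E(\al,i)=\ell_E(\al+\uu_j,i)$. For $i=j$ both of these numbers are $1$. Now use Remark \ref{basic}.2.
\end{proof}

By (G1) and (G3), among the elements of $S$ which are greater than or equal to a given vector there is a least one.

\begin{lem}\label{next}
Let $\al\in S$, $j\in I$, and let $\te$ be the least element of $S$ with $\te\geq\al+\uu_j$. Then:
\begin{enumerate}
\item $\ell_S(\te)=\ell_S(\al)+1$.
\item If $\be\in S$, $\be\geq\al$ and $\beta_j=\alpha_j$, then $\be\wedge\te=\al$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Consider a step $\de\to\de+\uu_i$ of a path from $\al+\uu_j$ to $\te$. Every element of $S$ which is $\geq\de$ is also $\geq\te$, so its $i$-th component exceeds $\delta_i$. Thus $\ell_S(\de,i)=0$, and $\ell_S(\te)=\ell_S(\al+\uu_j)=\ell_S(\al)+1$.

2. We have $\be\wedge\te\in S$ and $\al\leq\be\wedge\te<\te$. Since $\ell_S$ is strictly increasing on $S$, item 1 forces $\be\wedge\te=\al$.
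\end{proof}

\section{The levels of the complement of a good ideal}

In this section $E\subsetneq S$ is a good ideal, $A=S\setminus E$ and $\cc=(c_1,\ldots,c_d)=\cc_E$. Notice that $\cc\geq\cc_S$. We begin with the definitions from \cite{GMM}.

\begin{defi}\label{inf}
We say that $\be$ \emph{dominates} $\al$ if $\beta_j>\alpha_j$ for all $j\in I$. We say that $\al$ is the \emph{complete infimum} of $\be^{(1)},\ldots,\be^{(r)}\geq\al$, where $r\geq2$, if the sets
\[
P_k=\{j\in I:\beta^{(k)}_j>\alpha_j\},\qquad k=1,\ldots,r,
\]
are non-empty, are pairwise disjoint and cover $I$. Necessarily $r\leq d$.
\end{defi}

This is \cite[Definition 1.2]{GMM}, which is written in terms of the sets $F_k=I\setminus P_k$. Indeed, disjointness means that $\be^{(h)}\wedge\be^{(k)}=\al$ for $h\neq k$, and covering means that $\bigcap_kF_k=\emptyset$.

\begin{defi}[{\cite[Definition 2.1]{GMM}}]
For $X\subseteq S$, let $B(X)$ be the set of elements of $X$ dominated by no element of $X$. Let $D(X)$ be the set of elements of $B(X)$ which are not the complete infimum of elements of $B(X)$. Define recursively
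\[
D^{(t)}=D\Big(A\setminus\bigcup_{s<t}D^{(s)}\Big),\qquad t\geq1,
\]
and let $N$ be the least integer such that $A=D^{(1)}\cup\cdots\cup D^{(N)}$. The \emph{levels} of $A$ are the sets $A_m=D^{(N+1-m)}$, for $1\leq m\leq N$.
\end{defi}

The existence of $N$ will be part of Theorem \ref{formula}. For $\al\in\N^d$ set
\[
\lambda(\al)=1+\ell_S(\al)-\ell_E(\al),\qquad\text{and let}\qquad n=\lambda(\cc)-1.
\]
Since $E\subseteq S$, we have
\begin{equation}\label{step}
\lambda(\al+\uu_j)-\lambda(\al)=\ell_S(\al,j)-\ell_E(\al,j)\in\{0,1\},
\end{equation}
and this difference is $0$ when $\alpha_j\geq c_j$. Therefore $\lambda$ is nondecreasing and
\begin{equation}\label{range}
1=\lambda(\bs0)\leq\lambda(\al)=\lambda(\al\wedge\cc)\leq n+1.
\end{equation}
We call $j$ a \emph{jump} of $\al$ if the difference \eqref{step} is $1$, that is, if $\ell_S(\al,j)=1$ and $\ell_E(\al,j)=0$. By Remark \ref{basic}.2, \emph{an element of $S$ belongs to $A$ if and only if it has a jump}. In particular $\lambda\leq n$ on $A$.

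\begin{lem}\label{climb}
Let $\al\in\N^d$ and let $m$ be an integer with $\lambda(\al)\leq m\leq n$. Then there is $\be\in A$ such that $\al\leq\be\leq\al\vee\cc$ and $\lambda(\be)=m$.
\end{lem}

\begin{proof}
Among the finitely many $\be\in\N^d$ with $\al\leq\be\leq\al\vee\cc$ and $\lambda(\be)\leq m$, choose a maximal one. The set $J=\{j\in I:\beta_j<c_j\}$ is non-empty, because $\lambda(\be)<\lambda(\cc)$. For $j\in J$, maximality gives $\lambda(\be+\uu_j)>m$. By \eqref{step}, it follows that $\lambda(\be)=m$ and that $j$ is a jump of $\be$. Thus $\ell_S(\be,j)=1$ for $j\in J$, and the same holds for $j\notin J$ by Remark \ref{basic}.1. Hence $\be\in S$ and, having a jump, $\be\in A$.
\end{proof}

We can now identify the levels.

\begin{teo}\label{formula}
Let $E$ be a proper good ideal of a good semigroup $S\subseteq\N^d$. Then $A=S\setminus E$ has $N=n=\ell_S(\cc_E)-\ell_E(\cc_E)$ levels, and
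\[
A_m=\{\al\in A:\lambda(\al)=m\}\qquad\text{for }m=1,\ldots,N.
\]
\end{teo}

\begin{proof}
Set $X_m=\{\al\in A:\lambda(\al)\leq m\}$, so that $X_n=A$ and $X_0=\emptyset$. For $1\leq m\leq n$, the set $X_m\setminus X_{m-1}$ is non-empty, by Lemma \ref{climb} applied to $\bs0$. It suffices to prove that
\[
D(X_m)=X_m\setminus X_{m-1}\qquad\text{for }1\leq m\leq n,
\]
since then $D^{(1)},\ldots,D^{(n)}$ are the subsets of $A$ on which $\lambda$ equals $n,\ldots,1$. Fix $\al\in X_m$ and a jump $i$ of $\al$.

\medskip\noindent
\textbf{Case 1: $\lambda(\al)=m$.} Since $\lambda(\al+\uu_i)=m+1$, no element of $X_m$ is $\geq\al+\uu_i$. But an element dominating $\al$ is $\geq\al+\uu_i$, and so is one member of any family with complete infimum $\al$. Hence $\al\in D(X_m)$.

\medskip\noindent
\textbf{Case 2: $\lambda(\al)<m$.} We have to show that $\al\notin D(X_m)$, so we may assume $\al\in B(X_m)$. Lemma \ref{climb}, applied to $\al+\uu_i$, gives $\be^{(1)}\in X_m$ with $\be^{(1)}\geq\al+\uu_i$. We continue as follows: if $\be^{(1)},\ldots,\be^{(k)}$ have been chosen and there is an index $j$ at which they all agree with $\al$, we let $\be^{(k+1)}$ be the least element of $S$ which is $\geq\al+\uu_j$.

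By Lemma \ref{next}.2, the infimum of each new element with each earlier one is $\al$. So the sets $P_k$ of Definition \ref{inf} are non-empty and pairwise disjoint. The process therefore stops at some $\be^{(r)}$, and then $P_1,\ldots,P_r$ cover $I$. Moreover $r\geq2$, because $\be^{(1)}\in X_m$ does not dominate $\al$. Thus $\al$ is the complete infimum of $\be^{(1)},\ldots,\be^{(r)}$.

It remains to see that these elements lie in $B(X_m)$. Let $k\geq2$. Since $i\in P_1$, we have $\beta^{(k)}_i=\alpha_i$, and so $\ell_E(\al,i)=0$ implies $\be^{(k)}\notin E$. Since $\ell_E$ is nondecreasing, Lemma \ref{next}.1 gives $\lambda(\be^{(k)})\leq\lambda(\al)+1\leq m$. Hence all of $\be^{(1)},\ldots,\be^{(r)}$ are in $X_m$. An element of $X_m$ dominating one of them would dominate $\al$, so they are in $B(X_m)$. Therefore $\al\notin D(X_m)$.
\end{proof}

\section{Subspaces and levels of the Ap\'ery set}

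We keep the notation of Section 2 and recall the last notion needed to state the theorem.

\begin{defi}[{\cite[Definition 3.1]{GMM}}]
Let $U\subseteq I$ be non-empty and let $\al\in\N^d$ satisfy $\alpha_j=c_j$ for all $j\notin U$. The set
\[
\al(U)=\al+\sum_{j\notin U}\N\uu_j
\]
is called a \emph{$U$-subspace}, and its \emph{dimension} is $d-|U|$.
\end{defi}

\begin{oss}\label{sub}
By Lemma \ref{beyond}, applied to $S$ and to $E$, a subspace is either contained in $A$ or disjoint from it. By \eqref{range}, $\lambda$ is constant on it. Hence, by Theorem \ref{formula}, a level which contains one point of $\al(U)$ contains all of $\al(U)$. In particular it makes no difference that \cite{GMM} leaves the point $\al$ out of $\al(U)$ when $U\neq I$.
\end{oss}

Items 1 and 3 below make up \cite[Theorem 4.4]{GMM}.

\begin{teo}\label{main}
Let $S\subseteq\N^d$ be a good semigroup, let $\om=(w_1,\ldots,w_d)\in S\setminus\{\bs0\}$ and $E=\om+S$, and let $A_1,\ldots,A_N$ be the levels of $A=\Ap(S,\om)$. Then the level of $\al\in A$ is $1+\ell_S(\al)-\ell_S(\al-\om)$. Moreover:
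\begin{enumerate}
\item $N=w_1+\cdots+w_d$.
\item For a non-empty $U\subseteq I$, the level $A_i$ contains a $U$-subspace if and only if $i\geq N-\sum_{j\in U}w_j+1$.
\item Suppose $w_1\geq\cdots\geq w_d$ and, for $1\leq k\leq d$, put $s_k=w_1+\cdots+w_k$. Then $A_i$ contains a subspace of dimension $d-k$ if and only if $i\geq N-s_k+1$.
\end{enumerate}
\end{teo}

\begin{proof}
We have $\ell_E(\al,j)=\ell_S(\al-\om,j)$, and $\ell_S(\al-\om)=0$ for $\al\leq\bs0$. The uniqueness in Lemma \ref{colength} gives $\ell_E(\al)=\ell_S(\al-\om)$. Hence
\[
\lambda(\al)=1+\ell_S(\al)-\ell_S(\al-\om),
\]
and the first assertion follows from Theorem \ref{formula}.

For any $U\subseteq I$, let $\cc^U$ be obtained from $\cc=\cc_S+\om$ by replacing with $0$ the components indexed by $U$. A path from $\cc^U-\om$ to $\cc^U$ has $w_j$ steps of the form $\de\to\de+\uu_j$. In such a step $\delta_j<0$ if $j\in U$, while $\delta_j\geq(\cc_S)_j$ if $j\notin U$. By Remark \ref{basic}.1, $\ell_S$ increases by $0$ in the first case and by $1$ in the second. Thus
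\begin{equation}\label{vertex}
\lambda(\cc^U)=1+\sum_{j\notin U}w_j.
\end{equation}

1. Take $U=\emptyset$ in \eqref{vertex}, and recall that $N=\lambda(\cc)-1$.

2. By \eqref{vertex} and item 1, the stated inequality reads $i\geq\lambda(\cc^U)$. If $\al(U)\subseteq A_i$, then $i=\lambda(\al)\geq\lambda(\cc^U)$, because $\al\geq\cc^U$. Conversely, let $\lambda(\cc^U)\leq i\leq N$. Lemma \ref{climb} gives $\be\in A_i$ with $\cc^U\leq\be\leq\cc$. Then $\beta_j=c_j$ for all $j\notin U$, and $\be(U)\subseteq A_i$ by Remark \ref{sub}.

3. This follows from item 2, since $s_k$ is the largest value of $\sum_{j\in U}w_j$ for $|U|=k$.
\end{proof}

\begin{ex}
Let $S\subseteq\N^3$ be the value semigroup of three concurrent lines in the plane. It consists of $\bs0$, the vectors $(a,1,1)$ with $a\geq1$ and their permutations, and $(2,2,2)+\N^3$. Take $\om=(1,1,1)$, so that $\cc_E=(3,3,3)$. Up to permutations of the components, the elements of $\Ap(S,\om)$ and their levels are the following.
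\[
\begin{array}{l|c|c|c}
\al & \ell_S(\al) & \ell_S(\al-\om) & \text{level}\\ \hline
(0,0,0) & 0 & 0 & 1\\
(a,1,1),\ a\geq2 & a & a-1 & 2\\
(2,a,b),\ a,b\geq3 & a+b-1 & a+b-3 & 3
\end{array}
\]
There are three levels. Subspaces of dimension $2$ occur only in $A_3$, and subspaces of dimension $1$ occur in $A_2$ and $A_3$, as Theorem \ref{main} predicts.
\end{ex}

\end{document}
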